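\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ot}{\tilde O}
\newcommand{\eb}{\bar\eta}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf QCD predictions for the dilepton variable $\phi^*$\\[1mm] beyond leading power}

\vspace*{2cm}
{\bf Abstract}
\end{center}
\begin{quote}
The variable $\phi^*$ gives very precise experimental access to $Z$ production at low $Q_T$, but its resummation is complete only at leading power. In this Letter we derive the complete linear power correction to the fiducial $\phi^*$ distribution, to all orders in $\as$. It consists of an explicit multiple of the integrated $Q_T$ distribution, which is resummed with the same accuracy as the leading power, and of one constant generated by hard recoil in the lepton plane. From the standard form of the small-$Q_T$ expansion we then show that the leading logarithms at \emph{every} power of $\phi^*$ are independent of the unknown power corrections to the $Q_T$ spectrum. For a scalar resonance we resum all of them in closed form. For the $Z$ boson they require in addition only the small-$Q_T$ limits of two angular coefficients.
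\end{quote}
\end{titlepage}

\section{Introduction}
The low transverse momentum region of the Drell--Yan process tests our understanding of multiple gluon radiation~\cite{CSS}. Direct measurements there are limited by the resolution on the lepton momenta. This led to the variables $a_T$ and $\phi^*$~\cite{VW,BRVWW}, the second of which needs only the lepton directions and has been measured very accurately at the Tevatron and the LHC~\cite{D0,ATLAS}.

Building on Ref.~\cite{BDD}, Banfi, Dasgupta and Marzani~\cite{BDM} showed that in the soft limit $\phi^*$ is one component of $\vec Q_T/M$, with $M$ the dilepton mass. They resummed its distribution and obtained all leading-power logarithms through order $\as^2$. The calculation has since been carried to order $\as^3$~\cite{NNLO}, to N$^3$LL accuracy~\cite{Bizon} and to approximate N$^4$LL accuracy~\cite{NC}, in step with the $Q_T$ spectrum~\cite{CCF,BMT}.

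Much less is known about terms suppressed by powers of $\phi^*$. Lepton cuts generate linear power corrections~\cite{ET,SS}. Ebert, Michel, Stewart and Tackmann~\cite{EMST} showed that for the $Q_T$ spectrum these are resummed completely by keeping the lepton kinematics exact, as is done in the recoil prescription of Ref.~\cite{CdFFG}. The same method is applied to $\phi^*$ in Refs.~\cite{EMST,NC}, but there it is not complete. The obstacle, which we believe was first noted in Ref.~\cite{EMST}, is that small $\phi^*$ does not force small $Q_T$: a hard recoil along the lepton axis leaves $\phi^*=0$.

At higher powers one meets a further difficulty. The power corrections to the $Q_T$ spectrum itself have been computed at order $\as$~\cite{EMSTVZ,FJS}, but to our knowledge not even their leading logarithms have been resummed in QCD. For the related energy--energy correlation see Refs.~\cite{MVY,CZZ}.

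In this Letter we address both problems. Our first result, Eq.~\eqref{eq:main}, is a resummed formula for the fiducial distribution whose relative error is quadratic in $\phi^*$ at every order in $\as$. Its logarithmic terms are contained implicitly in recoil calculations. Their closed form, the missing constant and the demonstration that nothing else contributes are, as far as we know, new. Our second result, Eq.~\eqref{eq:LL}, gives the leading logarithms at all powers of $\phi^*$ without requiring any power correction to the $Q_T$ spectrum.

The Letter is organised as follows. In Section~\ref{sec:kin} we replace the soft-limit relation between $\phi^*$ and $Q_T$ by an exact one. Sections~\ref{sec:nlp} and~\ref{sec:all} contain the two resummed results. We test them against fixed-order expressions in Section~\ref{sec:fo}, discuss matching in Section~\ref{sec:match} and conclude with what remains open.

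\section{The $\phi^*$ observable and its exact relationship to $Q_T$}\label{sec:kin}
Consider two massless leptons with transverse momenta $l_{T1,2}=p\,e^{\pm t}$, rapidities $\eta_{1,2}$ and acoplanarity $\pi-\Delta\phi=2|a|$. We write
\begin{equation}
c=\cos\theta^*=\tanh\frac{\eta_1-\eta_2}{2},\qquad s=\sin\theta^*,\qquad \eb=\frac{\eta_1+\eta_2}{2}.
\end{equation}
The observable of Ref.~\cite{BRVWW} is $\phi^*=|\phi|$, and we give it an in-plane partner $z$:
\begin{equation}
\phi=s\tan a,\qquad z=s\tanh t=s\,\frac{l_{T1}-l_{T2}}{l_{T1}+l_{T2}} .
\end{equation}
After a boost by $\eb$ along the beam and a rotation about it, the momenta and their sum $q$ are
\begin{align}
l_{1,2}&=p\,e^{\pm t}\left(1/s,\ \pm\cos a,\ \sin a,\ \pm c/s\right),\nonumber\\
q&=\frac{2p\cosh t}{s}\left(1,\ z\cos a,\ \phi\cos a,\ cz/s\right).
\end{align}
The condition $q^2=M^2$ gives
\begin{equation}
4p^2=M^2s^2g,\qquad g=\frac{s^2+\phi^2}{s^2+c^2\phi^2}.
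\end{equation}
The transverse momentum and rapidity of the pair are then
\begin{equation}\label{eq:u}
u\equiv\frac{Q_T^2}{M^2}=K\rho^2,\qquad y=\eb+\artanh\frac{cz}{s},
\end{equation}
where
\begin{equation}
\rho^2=z^2+\phi^2,\qquad K=\frac{s^4}{(s^2-z^2)(s^2+c^2\phi^2)}.
\end{equation}
No approximation has been made. The merit of $z$ is that the vanishing factor of $Q_T^2$ is exactly $z^2+\phi^2$, for every $\theta^*$.

Next we need the lepton direction $\vec n$ in the Collins--Soper frame~\cite{CS}, with the polar axis oriented along a fixed beam. With $M_T=M\sqrt{1+u}$, the standard expressions give
\begin{align}
n_z&=\frac{2(l_1^3l_2^0-l_2^3l_1^0)}{MM_T}=\frac{cg}{\sqrt{1+u}},\nonumber\\
X\equiv\sqrt u\,n_x&=\frac{l_{T1}^2-l_{T2}^2}{MM_T}=\frac{s^3g\,z}{(s^2-z^2)\sqrt{1+u}},\label{eq:n}\\
Y\equiv\sqrt u\,|n_y|&=\frac{2|\vec l_{T1}\times\vec l_{T2}|}{M^2}=\frac{s^3|\phi|}{s^2+c^2\phi^2}.\nonumber
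\end{align}
To find the Jacobian we write the lepton phase space in two ways, with $\varphi$ an overall azimuth and $\Omega$ the solid angle of $\vec n$:
\begin{equation}
\frac{\dd^3l_1}{l_1^0}\frac{\dd^3l_2}{l_2^0}
=\frac{M^2}{8}\,\dd M^2\,\dd y\,\dd u\,\dd\Omega\,\dd\varphi
=\frac{M^2s^2g^2}{4}\,\dd M^2\,\dd t\,\dd a\,\dd c\,\dd\eb\,\dd\varphi .
\end{equation}
Since $\dd t=s\,\dd z/(s^2-z^2)$ and $\dd a=s\,\dd\phi/(s^2+\phi^2)$ at fixed $c$, we obtain
\begin{equation}\label{eq:jac}
\dd y\,\dd\ln u\,\dd\Omega=\frac{2g}{\rho^2}\,\dd z\,\dd\phi\,\dd c\,\dd\eb .
\end{equation}

All cross sections below are differential in $M^2$, and QED radiation is neglected. We impose the usual cuts $l_{T1,2}>p_c$ and $|\eta_{1,2}|<\eta_c$. The cuts and $\phi^*$ are invariant under $\vec n\to-\vec n$ and under $n_y\to-n_y$, so the angular coefficients $A_3,\dots,A_7$ drop out. What remains is
\begin{align}
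\frac{\dd\sigma}{\dd y\,\dd\ln u\,\dd\Omega}&=\frac{3}{16\pi}\,\mathcal W,\nonumber\\
\mathcal W&=(1+n_z^2)f+\tfrac12(1-3n_z^2)f_0+2n_zXf_1+\tfrac12(X^2-Y^2)f_2 .\label{eq:W}
\end{align}
The four functions of $u$ and $y$ that carry the QCD dynamics are
\begin{equation}
f=\frac{\dd\sigma}{\dd y\,\dd\ln u},\qquad f_0=A_0f,\qquad f_1=\frac{A_1f}{\sqrt u},\qquad f_2=\frac{A_2f}{u}.
\end{equation}
A smooth weight in $y$ may be absorbed into them.

By the same symmetries we can take $z\ge0$ and $\phi=\phi^*$ from now on, at the price of a factor of four. With $\lambda=2p_c/M$ the cuts become
\begin{equation}\label{eq:cuts}
|\eb|<h(c)\equiv\eta_c-\artanh|c|,\qquad s^2g\,\frac{s-z}{s+z}>\lambda^2 .
\end{equation}
The left-hand side of the second condition increases with $s>z$, so this condition reads $|c|<c_m(z,\phi)$. Combining Eqs.~\eqref{eq:jac} and~\eqref{eq:W} we arrive at the exact representation
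\begin{equation}\label{eq:exact}
\frac{\dd\sigma}{\dd\phi^*}=\frac4\pi\int_0^1\frac{\dd z}{z^2+\phi^2}\,T(z,\phi),\qquad
T=\frac38\int_{-c_m}^{c_m}\dd c\int_{-h(c)}^{h(c)}\dd\eb\;g\,\mathcal W,
\end{equation}
where $T=0$ if no value of $c$ is accepted.

For Born kinematics $c_m$ equals $c_0=\sqrt{1-\lambda^2}$. We take $\lambda<1<\lambda\cosh\eta_c$, so that $h_0\equiv h(c_0)>0$ and both cuts are active. This holds at the $Z$ peak for the muon selection of Ref.~\cite{D0} and for Ref.~\cite{ATLAS}. At small $\phi$ the cuts bound $Q_T$ and $y$, and we take the collider energy high enough for the accepted region to lie inside the hadronic phase space. All expansions in $\phi$ are at fixed cuts.

\section{Resummed result at next-to-leading power}\label{sec:nlp}
We work order by order in $\as$ at leading twist, with massless quarks and smooth parton densities. The symbol $\Ot$ denotes an estimate valid up to powers of logarithms. Let $\tilde W(b,y)$ be the usual resummed cross section in impact parameter space, including the hard factor and the parton densities. The leading-power integrated $Q_T$ distribution is
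\begin{equation}
\Sigma(\ln u,y)=\int_0^\infty\dd b\;Q_TJ_1(bQ_T)\,\tilde W(b,y),
\end{equation}
and $\Sigma'$ will denote its derivative with respect to $\ln u$. Our only dynamical input is the standard small-$Q_T$ power counting~\cite{CSS,BV,EMST},
\begin{equation}\label{eq:input}
f=\Sigma'(\ln u,y)+\Ot(u),\qquad f_0=\Ot(u),\qquad f_1,f_2=\Ot(1).
\end{equation}
As usual at fixed order, the functions are taken to be smooth for $u>0$ and the estimates to be preserved by $u\,\partial_u$ and $\partial_y$.

With $L=\ln\phi^{*2}$, the result is
\begin{equation}\label{eq:main}
\boxed{
\begin{aligned}
\frac{\dd\sigma}{\dd\phi^*}={}&\frac{2M}{\pi}\int\dd y\,\mathcal A(y)\int_0^\infty\dd b\,\cos(bM\phi^*)\,\tilde W(b,y)\\
&+\kappa\int_{-h_0}^{h_0}\dd y\,\big[\Sigma(L,y)-\Sigma(0,y)\big]+C+\Ot(\phi^*).
\end{aligned}}
\end{equation}
The Born acceptance $\mathcal A$ and the coefficient $\kappa$ are
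\begin{equation}
\mathcal A(y)=\frac38\int_{-c_0}^{c_0}\dd c\,(1+c^2)\,\Theta\big(h(c)-|y|\big),\qquad
\kappa=\frac{3\lambda(2-\lambda^2)}{2\pi\sqrt{1-\lambda^2}} .
\end{equation}
The constant is the convergent integral
\begin{equation}\label{eq:C}
C=\frac4\pi\int_0^\infty\frac{\dd z}{z^2}\Big[T(z,0)-E(\ln z^2)-z\,\Theta(1-z)\,D(\ln z^2)\Big],
\end{equation}
with subtraction terms
\begin{equation}
E(\ell)=\int\dd y\,\mathcal A(y)\,\Sigma'(\ell,y),\qquad
D(\ell)=-\frac{\pi\kappa}{2}\int_{-h_0}^{h_0}\dd y\,\Sigma'(\ell,y).
\end{equation}
The first line of Eq.~\eqref{eq:main} scales as $1/\phi^*$ and is the formula of Ref.~\cite{BDM}. The second line is the complete correction of relative order $\phi^*$.

To derive it we first dispose of the region where $z$ is not small. Fix a small $\delta>0$ and a smooth function $\omega(z)$ equal to $0$ for $z<\delta$ and to $1$ for $z>2\delta$. In the part of Eq.~\eqref{eq:exact} weighted by $\omega$ we integrate over $z$ first, up to
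\begin{equation}\label{eq:zm}
z_m=s\,\frac{s^2g-\lambda^2}{s^2g+\lambda^2}.
\end{equation}
Here $u$ is bounded away from zero, so this integral is smooth in $c$, $\eb$ and $\phi^2$. It vanishes when $z_m<\delta$. For small $\phi$ the other two integrals therefore run over the fixed region $|c|<c_0$, $|\eb|<h(c)$, and the whole contribution is a smooth function of $\phi^2$.

In the remaining region $\rho$ is small. The implicit function theorem applied to Eq.~\eqref{eq:cuts} shows that $c_m$ is analytic in $z$ and $\phi^2$, with
\begin{equation}\label{eq:cm}
c_m=c_0-\frac{\lambda z}{c_0}+O(\rho^2).
\end{equation}
Both $g$ and $K$ equal $1+O(\rho^2)$. Equations~\eqref{eq:u}, \eqref{eq:n} and~\eqref{eq:input} then give
\begin{equation}
g\,\mathcal W=(1+c^2)\,\Sigma'+\frac{cz}{s}\Big[(1+c^2)\,\partial_y\Sigma'+2s^2f_1\Big]+\Ot(\rho^2),
\end{equation}
with all functions evaluated at $u=\rho^2$ and $y=\eb$. The term linear in $z$ is odd in $c$ and integrates to zero. The only linear term in $T$ thus comes from the displacement~\eqref{eq:cm} of the two endpoints:
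\begin{equation}\label{eq:Texp}
T=E(\ln\rho^2)+z\,D(\ln\rho^2)+R,\qquad R=\Ot(\rho^2).
\end{equation}
We use this equation to define $R$ for all $0<z<1$, and insert its three terms in Eq.~\eqref{eq:exact}.

For the first term we extend the integral to infinity. Using
\begin{equation}
\frac{\Sigma'(\ln\rho^2,y)}{\rho^2}=\frac{M^2}{2}\int_0^\infty\dd b\,b\,J_0(bM\rho)\,\tilde W,\qquad
\int_0^\infty\dd z\,J_0(bM\rho)=\frac{\cos(bM\phi)}{bM},
\end{equation}
we recover the first line of Eq.~\eqref{eq:main}. Removing the added range gives the $z>1$ part of Eq.~\eqref{eq:C}, up to $O(\phi^2)$.

The second term is a total derivative,
\begin{equation}
\frac4\pi\int_0^1\frac{z\,\dd z}{\rho^2}\,D(\ln\rho^2)=\frac2\pi\int_L^{\ln(1+\phi^2)}\dd\ell\,D(\ell),
\end{equation}
and gives the term proportional to $\kappa$, again up to $O(\phi^2)$.

For the third term, the part weighted by $\omega$ is smooth in $\phi^2$ by the argument above. In the other part every kinematic factor is smooth in $z$ and $\phi^2$, so a derivative with respect to $\phi^2$ costs at most a factor $1/\rho^2$. Hence
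\begin{equation}
\frac{\partial}{\partial\phi^2}\int_0^1\dd z\,\frac{R}{\rho^2}=\int_0^1\dd z\;\Ot(\rho^{-2})=\Ot(1/\phi).
\end{equation}
Integrating over $\phi^2$, we find that $\int\dd z\,R/\rho^2$ differs by $\Ot(\phi)$ from its value at $\phi=0$. That value gives the $z<1$ part of Eq.~\eqref{eq:C}, which completes the derivation.

All logarithms at linear power are therefore those of the integrated $Q_T$ distribution at $Q_T=M\phi^*$. They are resummed with whatever accuracy is available for $\tilde W$, at present approximate N$^4$LL, and no new anomalous dimension appears. They reach $\as^nL^{2n}$, one logarithm more than at leading power. At the $Z$ peak $\kappa\simeq0.31$ for $p_c=15$~GeV and $\kappa\simeq0.42$ for $p_c=20$~GeV. The constant $C$ starts at order $\as$. It involves only events whose leptons are exactly back-to-back in azimuth, with $Q_T=|l_{T1}-l_{T2}|$, and at order $\as^n$ it follows from the $Z+{}$jet cross section of that order.

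If the threshold $p_c$ is applied to the harder lepton, then $z\to-z$ in Eq.~\eqref{eq:cuts} and $\kappa$ changes sign. If it is applied to $\sqrt{l_{T1}l_{T2}}$, as proposed in Ref.~\cite{SS}, then $\kappa=0$ and the entire linear correction is a constant. In both cases we keep a lower threshold $\lambda'<\lambda$ on the softer lepton, with $\lambda'\cosh\eta_c>1$. This does not spoil the smoothness used above. The two boundaries meet at $z,c\ne0$, where $p$ and $t$ can serve as integration variables and neither boundary depends on $\phi$.

\section{Resummed result at all powers}\label{sec:all}
To go further we need the form of the small-$Q_T$ expansion, though not its coefficients. At order $\as^n$ we take each function in Eq.~\eqref{eq:W} to have a termwise differentiable asymptotic expansion
\begin{equation}\label{eq:input2}
f_i\sim\sum_{j\ge0}u^jf_i^{(j)}(\ln u,y),\qquad f_0^{(0)}=0,
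\end{equation}
where the $f_i^{(j)}$ are polynomials in $\ln u$ of degree at most $2n-1$. This form is found explicitly at order $\as$~\cite{FJS,LVWZ,LZA}. At higher orders it is the structure generally assumed in work on power corrections, and we adopt it without proof. It was not used in Section~\ref{sec:nlp}.

Set $\ell=\ln\rho^2$, so that $\ln u=\ell+\ln K$. Apart from $\ell$, everything in $T$ has a Taylor expansion in $z$ and $\phi^2$. Eliminating $z^2=\rho^2-\phi^2$ we can write
\begin{equation}\label{eq:Tall}
T\sim\sum_{j,k\ge0}\rho^{2j}\phi^{2k}\big[E_{jk}(\ell)+z\,D_{jk}(\ell)\big].
\end{equation}
The coefficients are real polynomials of degree at most $2n-1$, with $E_{00}=E$ and $D_{00}=D$. The $z$ integrals are carried out, and the remainder is bounded, in Appendix~\ref{app}. The outcome is the full expansion
\begin{equation}\label{eq:master}
\frac{\dd\sigma}{\dd\phi^*}\sim\sum_{j,k\ge0}\phi^{2j+2k}\left[\frac2\phi\,B(j+\partial_L)\,E_{jk}(L)-\frac2\pi\,(j+\partial_L)^{-1}D_{jk}(L)\right]+\sum_{k\ge0}C_k\,\phi^{2k},
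\end{equation}
where $\partial_L^{-1}=\int_0^L$, the $C_k$ are constants with $C_0=C$, and
\begin{equation}
B(\nu)=\frac{\Gamma(\frac12-\nu)}{\sqrt\pi\;\Gamma(1-\nu)} .
\end{equation}

The highest logarithm in Eq.~\eqref{eq:master} is $\as^nL^{2n-1}$ at odd powers of $\phi$ and $\as^nL^{2n}$ at even powers. These are the terms we call leading logarithms (LL). Now $B(0)=1$, whereas $B(j)=0$ for every integer $j\ge1$, so $B(j+\partial_L)$ lowers the degree of a polynomial unless $j=0$. Similarly $(j+\partial_L)^{-1}$ raises the degree only if $j=0$. \emph{At every power of $\phi^*$ the leading logarithms therefore come from $j=0$ alone.} The power corrections $f_i^{(j\ge1)}$ carry a factor $u=K\rho^2$ and do not contribute to them.

The $j=0$ terms can be summed over $k$. They are selected by setting $z=i\phi$ in Eq.~\eqref{eq:Tall} at fixed $\ell$, which defines
\begin{equation}
\mathcal R(\phi,\ell)=\sum_k\phi^{2k}\big[E_{0k}(\ell)+i\phi\,D_{0k}(\ell)\big].
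\end{equation}
In terms of this function
\begin{equation}\label{eq:LL}
\boxed{\left(\frac{\dd\sigma}{\dd\phi^*}\right)_{\rm LL}=\frac2\phi\,{\rm Re}\,\mathcal R(\phi,L)-\frac{2}{\pi\phi}\int_0^L\dd\ell\;{\rm Im}\,\mathcal R(\phi,\ell).}
\end{equation}
At $z=i\phi$ the vector $\vec Q_T$ is complex and null, and the formulae of Section~\ref{sec:kin} reduce to
\begin{equation}
u=0,\qquad n_z=cg,\qquad X=iY,\qquad y=\eb+i\chi,\qquad \chi=\arctan\frac{c\phi}{s}.
\end{equation}
The endpoint $c_m$ becomes the root $c_*(\phi)$, with $c_*(0)=c_0$, of
\begin{equation}
s\,(s-i\phi)=\lambda\sqrt{s^2+c^2\phi^2}.
\end{equation}
Let $\hat f_i(\ell,y)$ collect the terms $\as^n\ell^{2n-1}$ of $f_i^{(0)}$. The shift by $\ln K$ does not affect these terms. Combining $c$ with $-c$ we find, at LL accuracy,
\begin{equation}\label{eq:R}
\mathcal R=\frac34\int_0^{c_*}\!\dd c\int_{-h(c)}^{h(c)}\!\dd\eb\;g\,\Big\{\cos(\chi\partial_{\eb})\big[(1+c^2g^2)\hat f-Y^2\hat f_2\big]-2cgY\sin(\chi\partial_{\eb})\hat f_1\Big\}.
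\end{equation}
This is to be read as a power series in $\phi$, so the parton densities and their derivatives are needed only at real arguments.

The function $\hat f$ is known from leading-power resummation:
\begin{equation}
\hat f=\sigma_0(y)\,\Delta'(\ell),\qquad \Delta(\ell)=\exp\left(-\frac{\as C_F}{2\pi}\,\ell^2\right),
\end{equation}
where $\sigma_0(y)$ is the Born rapidity distribution. Whenever $\mathcal R=\mathcal P(\phi)\,\Delta'(\ell)$, Eq.~\eqref{eq:LL} takes the closed form
\begin{equation}\label{eq:closed}
\left(\frac{\dd\sigma}{\dd\phi^*}\right)_{\rm LL}={\rm Re}\,\mathcal P(\phi)\,\frac{\dd\Delta(L)}{\dd\phi}+\frac{2}{\pi\phi}\,{\rm Im}\,\mathcal P(\phi)\,\big[1-\Delta(L)\big].
\end{equation}

Consider first a scalar resonance, for example $gg\to H\to\gamma\gamma$ in the heavy-top limit and without photon isolation. The decay is isotropic, so $\mathcal W=4f/3$. Equation~\eqref{eq:closed} then holds to all orders in $\as$ and all powers of $\phi^*$ with no further input, with $C_F\to C_A$ and
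\begin{equation}
\mathcal P_H=\int_0^{c_*}\dd c\int_{-h(c)}^{h(c)}\dd\eb\;g\,\cos(\chi\partial_{\eb})\,\sigma_0(\eb).
\end{equation}
For a threshold on the harder photon $c_*$ is replaced by its complex conjugate.

For the $Z$ boson, Eq.~\eqref{eq:R} reduces the infinitely many towers of leading logarithms to the two further functions $\hat f_1$ and $\hat f_2$. At order $\as$, Boer and Vogelsang~\cite{BV} found that $f_1^{(0)}$ has no logarithm and that $f_2^{(0)}$ has the same logarithm as $f^{(0)}$:
\begin{equation}\label{eq:BV}
\hat f_1=0,\qquad \hat f_2=\hat f .
\end{equation}
This gives Eq.~\eqref{eq:closed} with
\begin{equation}\label{eq:PZ}
\mathcal P_Z=\frac34\int_0^{c_*}\dd c\int_{-h(c)}^{h(c)}\dd\eb\;g\,\big(1+c^2g^2-Y^2\big)\cos(\chi\partial_{\eb})\,\sigma_0(\eb),
\end{equation}
whose first terms are listed in Appendix~\ref{app}. The all-order resummation of Berger, Qiu and Rodriguez-Pedraza~\cite{BQR}, based on current conservation, has $A_2=u/(1+u)$ and no $A_1$ term, and so also satisfies Eq.~\eqref{eq:BV}. We have not shown that it captures every leading logarithm of $A_1$ and $A_2$. Beyond order $\as$, Eq.~\eqref{eq:PZ} is therefore conditional on Eq.~\eqref{eq:BV}, whereas Eqs.~\eqref{eq:LL} and~\eqref{eq:R} are not.

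\section{Comparison to fixed-order calculations}\label{sec:fo}
We begin at leading power, where Eq.~\eqref{eq:master} says that the logarithms of the integrated $\phi^*$ distribution are those of $B(\partial_L)\Sigma$. One has $\ln B(\nu)=\nu\ln4+\pi^2\nu^2/6+O(\nu^3)$. The first term sets $Q_T=2M\phi^*$. The second, acting on the two-loop term of $\Delta$, gives $(\as/2\pi)^2\pi^2C_F^2L^2$. This is the leading difference between the two distributions, which was checked against MCFM in Refs.~\cite{BDD,BDM}.

To test the higher powers we use a case that can be treated without any expansion. Take $q\bar q\to Zg$ at fixed $\tau=M^2/\hat s<1$, integrated over rapidity, with $p_c$ too low to remove any event at $c=0$. With the Born cross section normalised to $\hat\sigma_0\,\delta(1-\tau)$, the tree-level matrix element (see e.g.\ Ref.~\cite{BV}) gives $A_0=A_2=u/(1+u)$ and
\begin{equation}
f=\mathcal N\,\frac{1-u/(1+2u_m)}{\sqrt{1-u/u_m}},\qquad
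\mathcal N=\hat\sigma_0\,\frac{\as C_F}{\pi}\,\frac{1+\tau^2}{1-\tau},\qquad u_m=\frac{(1-\tau)^2}{4\tau}.
\end{equation}
At $c=0$ we have $g=1+\phi^2$, $n_z=0$, $Y=\phi$, $u=X^2+\phi^2$ and $\dd z/\rho^2=\dd X/(u\sqrt{1+u})$. Let us define
\begin{equation}
w(u)=\frac{1+2u-\phi^2}{(1+u)^{3/2}}\left(1-\frac{u}{1+2u_m}\right)
\end{equation}
and substitute $u=u_m\sin^2\psi+\phi^2\cos^2\psi$. Since $\int_0^{\pi/2}\dd\psi/u=\pi/(2\phi\sqrt{u_m})$, we find for all $\phi^2<u_m$
\begin{equation}\label{eq:check}
\left.\frac{\dd\hat\sigma}{\dd\phi^*\,\dd c}\right|_{c=0}
=\frac{3\mathcal N}{4}\,\frac{1-\phi^4}{\phi}
+\frac{3\mathcal N\sqrt{u_m}}{2\pi}\,(1+\phi^2)\int_0^{\pi/2}\dd\psi\;\frac{w(u)-w(0)}{u}.
\end{equation}
The second term is analytic in $\phi^2$, so the first contains all the odd powers. It is exactly the prediction of Eqs.~\eqref{eq:LL} and~\eqref{eq:R}, because $g(1-Y^2)=1-\phi^4$. None of the infinitely many power corrections to $f$ appears in it.

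The second term at $\phi=0$ is the analogue of $C$. As $\tau\to1$ one has $w'(0)\to-1/2$, and this constant tends to $-3\as C_F\hat\sigma_0/(8\pi)$. For comparison, the recoil prescription in the Collins--Soper frame sets $f=\mathcal N$ and $A_0=A_1=A_2=0$ up to the lepton cut~\eqref{eq:zm}. It gives
\begin{equation}
\frac{3\mathcal N}{2\pi}\,\frac{1+\phi^2}{\phi}\arctan\frac{z_m}{\phi}
=\frac{3\mathcal N}{4}\,\frac{1+\phi^2}{\phi}-\frac{3\mathcal N}{2\pi}\,\frac{1+\lambda^2}{1-\lambda^2}+O(\phi^2).
\end{equation}
Already at order $\as$, it reproduces neither the linear nor the quadratic correction in Eq.~\eqref{eq:check}.

\section{Matching to fixed order}\label{sec:match}
In additive matching one supplements the resummed distribution by
\begin{equation}
\delta(\phi^*)=\left(\frac{\dd\sigma}{\dd\phi^*}\right)_{\rm fixed\ order}-\left(\frac{\dd\sigma}{\dd\phi^*}\right)_{\rm expanded}.
\end{equation}
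Equation~\eqref{eq:main} determines how this remainder behaves as $\phi^*\to0$. With the leading-power formula of Ref.~\cite{BDM} it diverges as $\as^nL^{2n}$. A recoil prescription obeys Eq.~\eqref{eq:input} with the correct $\Sigma$, so our derivation applies to it as well, with $T$ replaced by some $T_{\rm rec}$. Its remainder therefore tends, at every order, to the constant
\begin{equation}\label{eq:dC}
\delta(0)=\frac4\pi\int_0^1\frac{\dd z}{z^2}\,\big[T(z,0)-T_{\rm rec}(z,0)\big].
\end{equation}
With Eq.~\eqref{eq:main}, or equivalently after adding Eq.~\eqref{eq:dC} to a recoil calculation, the remainder is $\Ot(\phi^*)$.

If the fixed-order result is available down to $\phi^*=0$, matching supplies the constant automatically. In practice $\delta$ is dropped below some $\phi^*_{\rm cut}$, about $0.05$ at order $\as^3$ in Ref.~\cite{NC}. Our formula reduces the resulting error on the integrated cross section from $O(\phi^*_{\rm cut})$ to $\Ot(\phi^{*2}_{\rm cut})$.

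Finally, Ref.~\cite{BDM} observed that the resummed distribution tends to a plateau, and estimated its height at double-logarithmic accuracy. Equation~\eqref{eq:exact} gives this height exactly. If the all-order spectrum $\dd\sigma/\dd y\,\dd Q_T^2$ is bounded, then so is $T/\rho^2$, because the $A_i$ are bounded. For continuous structure functions, dominated convergence then yields
\begin{equation}
\lim_{\phi^*\to0}\frac{\dd\sigma}{\dd\phi^*}=\frac4\pi\int_0^1\frac{\dd z}{z^2}\,T(z,0).
\end{equation}

\section{Conclusions and Outlook}
We have extended the resummation of the fiducial $\phi^*$ distribution to complete next-to-leading power, at the same logarithmic accuracy as the leading power. The only input is the standard power counting of the Drell--Yan structure functions. The correction consists of the integrated $Q_T$ distribution, weighted by a number fixed by the cuts, and of one hard constant.

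Given the usual form of the small-$Q_T$ expansion, we have also obtained the structure of the distribution at all powers. Its leading logarithms are determined at the complex point $Q_T^2=0$, where the power corrections to the $Q_T$ spectrum vanish. This resums them fully for a scalar resonance. For the $Z$ boson an all-order proof of Eq.~\eqref{eq:BV} is the one step still missing.

We have not evaluated $C$ with physical parton densities, and we make no claim about its numerical size. A comparison with data will require this, together with sharp bins in boson rapidity, QED radiation and non-perturbative effects. Since the zeros of $B(\nu)$ arise simply from projecting onto one transverse component, it would also be interesting to see whether they simplify the power corrections to other azimuthal decorrelations.

\appendix
\section{Explicit formulae}\label{app}
Here we derive Eq.~\eqref{eq:master}, by the subtraction method familiar from the asymptotics of singular integrals~\cite{BS}. For $0<\phi<1$ the two basic integrals are
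\begin{align}
\frac4\pi\int_0^1\dd z\,\rho^{2\nu-2}&=2B(\nu)\,\phi^{2\nu-1}+\frac4\pi\sum_{m\ge0}\binom{\nu-1}{m}\frac{\phi^{2m}}{2\nu-2m-1},\label{eq:I1}\\
\frac4\pi\int_0^1\dd z\,z\,\rho^{2\nu-2}&=-\frac2\pi\,\frac{\phi^{2\nu}}{\nu}+\frac2\pi\,\frac{(1+\phi^2)^\nu}{\nu}.\label{eq:I2}
\end{align}
For ${\rm Re}\,\nu<1/2$ the first is a beta function minus the tail $z>1$, expanded in $\phi^2/z^2$. By analytic continuation it holds near every non-negative integer $\nu$. In both equations the last term is analytic in $\phi^2$ and contributes only to the $C_k$.

Logarithms are generated by differentiating with respect to $\nu$. For a polynomial $P$ and a function $F$ analytic at $j$,
\begin{equation}
P(\partial_\nu)\big[F(\nu)\,e^{\nu L}\big]_{\nu=j}=e^{jL}\,F(j+\partial_L)\,P(L).
\end{equation}
We use this with $F=B$ and with $F=1/\nu$. For $j=0$ we first subtract $1$ from both numerators in Eq.~\eqref{eq:I2} and write $(\phi^{2\nu}-1)/\nu=\int_0^L\dd\ell\,e^{\nu\ell}$. This gives the terms displayed in Eq.~\eqref{eq:master}.

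To bound the remainder, let $R_N$ be $T$ minus the terms of Eq.~\eqref{eq:Tall} of total degree at most $2N+1$ in $z$ and $\phi$. The part of $\int\dd z\,R_N/\rho^2$ weighted by $\omega$ is smooth in $\phi^2$, as in Section~\ref{sec:nlp}. In the other part
\begin{equation}
\left(\frac{\partial}{\partial\phi^2}\right)^m\frac{R_N}{\rho^2}=\Ot\big(\rho^{2N-2m}\big).
\end{equation}
For $m\le N$ this is bounded by a power of $|\ln z|$, uniformly in $\phi$. The integral is thus $N$ times continuously differentiable in $\phi^2$ down to $\phi=0$. It equals a polynomial in $\phi^2$ up to $o(\phi^{2N})$, and since $N$ is arbitrary Eq.~\eqref{eq:master} follows.

Lastly we expand Eq.~\eqref{eq:PZ}. The complex endpoint is
\begin{equation}
c_*=c_0-\frac{i\lambda}{c_0}\,\phi+\frac{\lambda^2(1+c_0^2)}{2c_0^3}\,\phi^2+O(\phi^3).
\end{equation}
With $G(c)=\frac34(1+c^2)\int_{-h(c)}^{h(c)}\dd y\,\sigma_0(y)$ we obtain
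\begin{align}
\mathcal P_Z={}&\int_0^{c_0}\dd c\,G(c)-\frac{i\lambda}{c_0}\,G(c_0)\,\phi
+\frac{\lambda^2}{2c_0^3}\Big[(1+c_0^2)\,G(c_0)-c_0\,G'(c_0)\Big]\phi^2\nonumber\\
&+\frac34\,\phi^2\int_0^{c_0}\dd c\int_{-h(c)}^{h(c)}\dd y\left[4c^2\sigma_0(y)-\frac{c^2(1+c^2)}{2s^2}\,\sigma_0''(y)\right]+O(\phi^3).
\end{align}
Inserted in Eq.~\eqref{eq:closed}, the imaginary term reproduces the leading logarithms of the $\kappa$ term in Eq.~\eqref{eq:main}.

\end{document}
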